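\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pa}{\partial}
\newcommand{\vep}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Stability threshold in a Vlasov-Fokker-Planck mixture]{The Sharp Stability Threshold in a Vlasov-Fokker-Planck Binary Mixture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the homogeneous equilibrium of a Vlasov-Fokker-Planck binary mixture is dynamically stable. On the line, and for $2\le p\le\infty$, the densities are stable in $L^p$ if and only if the inverse temperature satisfies $\beta<1$, or $\beta=1$ and $p\geq4$. For $\beta\le1$ the equilibrium attracts perturbations of any size, and for integrable perturbations the free energy decays at the optimal rate $t^{-1/2}$. Nevertheless, at $\beta=1$ there are arbitrarily small smooth perturbations whose $L^2$ norm is unbounded in time. We also find the exact threshold for every spatial period. This sharpens the instability theorem of Zhang \cite{Z} and settles the critical case left open there.
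\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the system
\begin{equation}\label{vfp}
\pa_tf_i+v_1\pa_xf_i+F_i\pa_{v_1}f_i=Qf_i:=\nabla_v\cdot(\nabla_vf_i+\beta vf_i),\qquad i=1,2,
\end{equation}
for two species of particles that repel each other and are in contact with a heat bath at inverse temperature $\beta>0$; see \cite{MM,EGM2}. Here $v\in\R^3$ and $x\in\Omega$, where $\Omega=\R$ or $\Omega=\T_P=\R/P\mathbb Z$. With indices taken modulo $2$, the force is given by
$$
\rho_i=\int_{\R^3}f_i\dd v,\qquad r_i=\rho_i-1,\qquad \Phi_i=U*r_{i+1},\qquad F_i=-\pa_x\Phi_i .
$$
The potential $U\in C_c^\infty(\R)$ is even and nonnegative, and $\int_\R U=1$. Thus $\hat U(0)=1$ and $|\hat U(k)|<1$ for $k\ne0$. The \emph{mixed phase} is the equilibrium $f_1=f_2=\mu:=(\beta/2\pi)^{3/2}e^{-\beta|v|^2/2}$, and we write $f_i=\mu+\sqrt\mu\,g_i$.

Put $h(s)=(1+s)\ln(1+s)-s$. The free energy relative to the mixed phase is $\CE=E+H$, where
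$$
E(r)=\sum_i\int h(r_i)\dd x+\beta\int r_1\,U*r_2\dd x,\qquad H=\sum_i\iint f_i\ln\frac{f_i}{\rho_i\mu}\dd v\dd x .
$$
It is dissipated according to
\begin{equation}\label{diss}
\frac{\mathrm d\CE}{\mathrm dt}=-D,\qquad D=\sum_i\iint f_i\Big|\nabla_v\ln\frac{f_i}{\mu}\Big|^2\dd v\dd x .
\end{equation}

The model has a phase transition at $\beta=1$ \cite{CCELM}. Esposito, Guo and Marra \cite{EGM2} proved that the fronts are stable under small symmetric perturbations, and noted that their method gives stability of the mixed phase above the critical temperature. In \cite{EGM1} they proved instability of the mixed phase below that temperature for the Vlasov-Boltzmann system. Zhang \cite{Z} then treated \eqref{vfp}. He showed that for each $\beta>1$ there is a large period for which the mixed phase is nonlinearly unstable in $L^2$, under perturbations that are small in $H^N$ and satisfy
\begin{equation}\label{S}
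g_1(0,x,v_1,v_2,v_3)=g_2(0,-x,-v_1,v_2,v_3).
\end{equation}
He left the case $\beta=1$ open, suggesting from a formal expansion that it could be stable. Later results on Vlasov-Fokker-Planck equations with strong interactions, such as \cite{GH,MR,GPSV}, give local convergence in confined or periodic settings. We are not aware of a result on the critical case on the line.

Fix an integer $N\ge3$ and a weight $w=(1+|v|^2)^{\theta/2}$, $\theta\ge0$. We call the mixed phase \emph{$L^p$-stable} if for each $\eta>0$ there is $\vep>0$ with the following property. Every datum with $0\le f_i(0)\le2\mu$ and $\|wg(0)\|_{H^N_{x,v}}\le\vep$ gives a global solution with $\sup_t\|r(t)\|_{L^p}\le\eta$. On $\T_P$ we consider only data with $\int r_i(0)\dd x=0$. We denote by $\lambda_\Omega$ the largest of the explicit growth rates $\lambda(k)$ of Lemma \ref{lm-mode} over the frequencies of $\Omega$. Our main result is as follows.

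\begin{theorem}\label{thm1}
Let $\Omega=\R$ and $2\le p\le\infty$. The mixed phase is $L^p$-stable if and only if $\beta<1$, or $\beta=1$ and $p\ge4$. In the unstable cases the following holds, with smooth data satisfying \eqref{S} and $0\le f_i(0)\le2\mu$.
\begin{enumerate}
\item[(i)] Let $\beta>1$. There are $c,\delta_0>0$ and, for small $\vep>0$, data compactly supported in $x$ with $\|wg(0)\|_{H^N}\le C\vep|\ln\vep|$, such that
$$\sup_x\int_x^{x+1}|r(t,x')|\dd x'\ge c\quad\text{for some }t\le\lambda_\R^{-1}\ln(\delta_0/\vep).$$
\item[(ii)] Let $\beta=1$. For each $\vep>0$ there is a global solution with $\|wg(0)\|_{H^N}\le\vep$ and
$$\limsup_{t\to\infty}\|r(t)\|_{L^p}=\infty\quad\text{for all }2\le p<4 .$$
\end{enumerate}
\end{theorem}

In the stable range no smallness is needed.

\begin{theorem}\label{thm2}
Let $\Omega=\R$, $\beta\le1$, $g(0)\in L^2$ and $0\le f_i(0)\le K\mu^{3/4}$ for some $K$. Then the solution is global, $\|f_i(t)-\mu\|_{L^\infty}\to0$, $\|r(t)\|_{L^p}\to0$ for $4\le p\le\infty$, and
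\begin{equation}\label{decay}
\CE(t)\le C\Big(\frac{\CE(0)}{1+t}+\int_\R\frac{|\hat r(0,k)|^2}{1+tk^2}\dd k\Big)\longrightarrow0 .
\end{equation}
If $r(0)\in L^1$, then for all $t\geq0$
\begin{equation}\label{decay1}
(1+t)^{1/2}\CE(t)+\|r(t)\|_{L^2}^2\le C\big(\|g(0)\|_{L^2}^2+\|r(0)\|_{L^1}^2\big).
\end{equation}
If in addition $\int(r_1+r_2)(0)\dd x\neq0$, then $\inf_t(1+t)^{1/2}\CE(t)>0$. The constant $C$ depends only on $\beta$, $U$, $K$ and an upper bound for $\|g(0)\|_{L^2}$.
\end{theorem}

For the periodic problem, define $\beta_P\in(1,\infty]$ by
$$\beta_P^{-1}=\max\{|\hat U(k)|:\ 0\ne k\in(2\pi/P)\mathbb Z\}.$$

\begin{theorem}\label{thm3}
Let $\Omega=\T_P$, with $P>0$ arbitrary.
\begin{enumerate}
\item[(i)] If $\beta>\beta_P$, there are $c,\delta_0>0$ and, for small $\vep>0$, smooth data with \eqref{S}, $0\le f_i(0)\le2\mu$ and $\|wg(0)\|_{H^N}\le C\vep$, such that $\|r(T^\vep)\|_{L^1}\ge c$ at $T^\vep=\lambda_{\T_P}^{-1}\ln(\delta_0/\vep)$.
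\item[(ii)] If $\beta<\beta_P$ and $\|g(0)\|_{L^2}$ is small, then $\|g(t)\|_{L^2}\le Ce^{-ct}\|g(0)\|_{L^2}$.
\item[(iii)] For every $\beta$, including $\beta=\beta_P$, the mixed phase is $L^\infty$-stable if and only if $E(r)\geq0$ for all mean-zero $r$ with $\|r\|_{L^\infty}$ small.
\end{enumerate}
\end{theorem}

\begin{remark}
Since $\beta_P\to1$ as $P\to\infty$ and $\|r\|_{L^2}\le\|g\|_{L^2}$, Theorem \ref{thm3}(i) contains the instability proved in \cite{Z}. Part (ii) is of a known type (compare \cite{GH,GPSV}, and \cite{CGPS} for the overdamped equation). We include it to show that the threshold is exact.
\end{remark}

\begin{remark}
The answer to the question in \cite{Z} depends on the norm. In the norms used there ($H^N$ for the data, $L^2$ for the solution), the critical state on the line is \emph{unstable}. In free energy and in $L^\infty$ it is stable and globally attracting. By \eqref{decay1}, smallness of the data in $L^1$ restores the $L^2$-stability of the densities.
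\end{remark}

We now describe the proofs. The linearized densities solve a renewal equation whose kernel is a probability density, and this gives the threshold. Exact dispersion relations for such operators are known; see \cite{BM} and the references there. The passage to nonlinear instability on $\T_P$ is the bootstrap of \cite{GS}. Theorem \ref{thm3}(iii) adapts to \eqref{vfp} the \L ojasiewicz-Simon method \cite{Lo,Si} and an argument of \cite{AK} for gradient flows; see \cite{CJS} for the overdamped equation.

For Theorem \ref{thm2} we add to $\CE$ a nonlinear version of the corrector of \cite{DMS}. We then combine energy, dissipation and an $\dot H^{-1}$ distance, in the spirit of the work \cite{OW,OSW} on the Cahn-Hilliard equation. At $\beta=1$ the free energy is not convex near the equilibrium, and it controls $r_1-r_2$ only in $L^4$. The substitute for convexity is inequality \eqref{star} below.

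The mechanism behind Theorem \ref{thm1}(ii) is the following. Raise both densities by $\delta$ on an interval of length $\ell$ slightly below $\delta^{-2}$. This is small in $H^N$, but it makes the mixture locally supercritical. The species separate with amplitude $\delta^{1/2}$ in a time $\delta^{-2}|\ln\delta|$, long before the excess density diffuses away. Then $\|r\|_{L^p}^p\gtrsim\ell\delta^{p/2}$, which is large when $p<4$. The separation time exceeds $\ell$, so the proof needs an estimate showing that at $\beta=1$ disturbances travel with a small speed (Lemma \ref{lm-loc}).

We do not obtain the optimal decay rate in $L^\infty$ at $\beta=1$, nor do we describe the unstable solutions for $\beta>1$ after they escape.

\medskip
\noindent{\bf Notations.} We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the $L^2$ norm and inner product in the variables on which the functions depend, and $\|\cdot\|_p$ for the $L^p$ norm. A symbol without index denotes the pair, as in $r=(r_1,r_2)$, and $r^\pm=(r_1\pm r_2)/2$. We put $|\phi|_\ul=\sup_x\int_x^{x+1}|\phi|$, with an integration in $v$ if $\phi$ depends on $v$, and $J=(1-\pa_x^2)^{1/2}$. The constants $c,C>0$ may change from line to line, and $A\approx B$ means $cB\le A\le CB$. When several solutions are present, $F[g]$ is the force generated by $g$.

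\section{Growing modes}

Let $a=\nabla_v+\beta v/2$, with formal adjoint $a^*$. Then $a_1+a_1^*=\beta v_1$, and \eqref{vfp} becomes
\begin{equation}\label{eqg}
\pa_tg_i+v_1\pa_xg_i+a^*\!\cdot a\,g_i=a_1^*\big(F_i(\sqrt\mu+g_i)\big).
\end{equation}
If $y^\perp$ is the part of $y$ orthogonal to $\sqrt\mu$ in $L^2_v$, the Hermite expansion gives
\begin{equation}\label{gap}
\beta\|y^\perp\|^2\le\|ay\|^2,\qquad\|v_1y^\perp\|\le C\|ay\| .
\end{equation}
For $y(0)\in L^2$ and $b\in L^2_tL^2$, the equation $\pa_ty+v_1\pa_xy+a^*\!\cdot a\,y=a_1^*b$ has a unique solution with $y\in C_tL^2$ and $ay\in L^2_tL^2$. It satisfies
\begin{equation}\label{en}
\tfrac12\tfrac{\mathrm d}{\mathrm dt}\|y\|^2+\|ay\|^2=\la b,a_1y\ra .
\end{equation}
Indeed, each Fourier mode in $x$ solves a parabolic problem with generator $A_k=-a^*\!\cdot a-ikv_1$. All solutions below lie in this class, where the chain rule is justified by mollifying in $x$.

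Put $\tau(t)=(1-e^{-\beta t})/\beta$. Direct differentiation shows that
\begin{equation}\label{phi}
\phi_t:=e^{tA_k^*}\sqrt\mu=\exp\Big(ik\tau(t)v_1-k^2\int_0^t\tau^2\Big)\sqrt\mu,\qquad a_1\phi_t=ik\tau(t)\phi_t ,
\end{equation}
and that
$$\Gamma_k(t):=\la\phi_t,\sqrt\mu\ra=\exp\Big(-\frac{k^2}\beta\int_0^t\tau\Big).$$
For $k\ne0$ the function $-\Gamma_k'=k^2\tau\Gamma_k/\beta$ is a probability density on $(0,\infty)$. Its Laplace transform is
$$
M(\lambda,k)=-\int_0^\infty e^{-\lambda t}\Gamma_k'(t)\dd t=1-\lambda\int_0^\infty e^{-\lambda t}\Gamma_k(t)\dd t .
$$

\begin{lemma}\label{lm-mode}
Let $k\ne0$ and $\beta|\hat U(k)|>1$. Then the equation
$$\beta|\hat U(k)|\,M(\lambda,k)=1$$
has a unique root $\lambda(k)>0$. The linearization of \eqref{eqg} has a real solution $e^{\lambda(k)t}G$, where $G$ is $2\pi/|k|$-periodic, satisfies \eqref{S}, and has nonzero densities of mean zero. Moreover $G/\sqrt\mu$ and all its derivatives are bounded. Extended by zero to the other values of $k$, the function $\lambda(k)$ is continuous and compactly supported.
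\end{lemma}

\begin{proof}
$M$ is continuous for $k\neq0$ and strictly decreasing in $\lambda$. Also $M(0,k)=1$ and $M(\lambda,k)\le k^2/(\beta^2\lambda)$ for $\lambda>0$. This gives the root, the bound $\lambda(k)\le k^2/\beta$, and the last assertion.

The Fourier modes of the linearized system satisfy
$$\pa_t\hat g^\pm=A_k\hat g^\pm\mp ik\beta\hat U(k)\,\hat r^\pm v_1\sqrt\mu .$$
With $\lambda=\lambda(k)$, define
$$q=\beta|\hat U(k)|\Big(\sqrt\mu-\lambda\int_0^\infty e^{-\lambda t}\,\overline{\phi_t}\dd t\Big).$$
Since $\overline{\phi_t}=e^{tA_k}\sqrt\mu$, we have $(\lambda-A_k)q=ik\beta|\hat U(k)|v_1\sqrt\mu$ and $\la q,\sqrt\mu\ra=1$. By \eqref{phi}, $q/\sqrt\mu$ has bounded derivatives of all orders, and $v_1\mapsto-v_1$ turns $q$ into $\bar q$. Take $G=\mathrm{Im}(e^{ikx}q)\,(1,-1)$ if $\hat U(k)>0$, and $G=\mathrm{Re}(e^{ikx}q)\,(1,1)$ if $\hat U(k)<0$.
\end{proof}

The next lemma shows that no solution of the linearized problem grows faster than these modes.

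\begin{lemma}\label{lm-lin}
Let $\Omega=\T_P$. Suppose that $\beta>\beta_P$ and $\Lambda>\lambda_{\T_P}$, or that $\beta<\beta_P$ and $\Lambda<0$ is close enough to $0$. If $y$ has densities of mean zero and
$$\pa_ty_i+v_1\pa_xy_i+a^*\!\cdot a\,y_i=a_1^*\big(F_i[y]\sqrt\mu+b_i\big),$$
then
$$
e^{-2\Lambda t}\|y(t)\|^2+\int_0^te^{-2\Lambda s}\|y\|^2\dd s\le C\|y(0)\|^2+C\int_0^te^{-2\Lambda s}\|b\|^2\dd s .
$$
\end{lemma}

\begin{proof}
Let $\varrho=\int y\sqrt\mu\dd v$. For $k\ne0$, Duhamel's formula and \eqref{phi} give
\begin{align*}
\hat\varrho^\pm(t)={}&\pm\beta\hat U(k)\int_0^t\Gamma_k'(t-s)\hat\varrho^\pm(s)\dd s\\
&+\la\hat y^\pm(0),\phi_t\ra+\int_0^t\la\hat b^\pm(s),ik\tau(t-s)\phi_{t-s}\ra\dd s .
\end{align*}
We have $\sup_k\beta|\hat U(k)|M(\Lambda,k)<1$, where $k$ runs over the nonzero frequencies of $\T_P$. In the first case this follows from monotonicity in $\lambda$ and $\hat U(k)\to0$. In the second it follows from $M(\Lambda,k)\le1+C|\Lambda|$.

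Next, $\|\phi_t\|\le\exp(-ck^2\min(t,t^3))$. Hence $e^{-\Lambda t}\|\phi_t\|$ is bounded in $L^2_t$ and $e^{-\Lambda t}|k|\tau\|\phi_t\|$ is bounded in $L^1_t$, uniformly in $|k|\ge2\pi/P$. Young's inequality and Plancherel's theorem now bound $\int_0^te^{-2\Lambda s}\|\varrho\|^2\dd s$ by the right side of the claim. Finally, \eqref{gap} and \eqref{en} give
$$\tfrac{\mathrm d}{\mathrm dt}\|y\|^2+\beta\|y\|^2\le C\|\varrho\|^2+C\|b\|^2 .$$
Multiply by $e^{-2\Lambda t}$ and integrate, taking $\Lambda>-\beta/2$.
\end{proof}

\section{Free energy estimates}

Lemmas \ref{lm-ex}--\ref{lm-hypo} hold for all $\beta$. They remain true, with the same proofs, when $U$ is replaced by $\sigma U$ with $1\le\sigma\le2$. Their constants are uniform in $\sigma$ and in $P\ge1$.

\begin{lemma}\label{lm-ex}
For $g(0)\in L^2$, equation \eqref{eqg} has a unique maximal solution on an interval $[0,T_*)$. If $T_*<\infty$, then $|r(t)|_\ul$ is unbounded. If $f(0)\ge0$, then $f\ge0$, $\CE(0)\le C\|g(0)\|^2$, and \eqref{diss} holds.
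\end{lemma}

\begin{proof}
Since $\|F\|+\|F\|_\infty\le C\|g\|$, \eqref{en} and a contraction argument give a local solution. Moreover
$$\tfrac{\mathrm d}{\mathrm dt}\|g\|^2\le C(1+\|F\|_\infty^2)\|g\|^2,\qquad\|F\|_\infty\le C|r|_\ul,$$
which is the continuation criterion. Testing with the negative part of $\sqrt\mu+g_i$ gives $f\ge0$. The bound on $\CE(0)$ follows from $h(s)\le s^2$.

Let $j_i=\int v_1f_i\dd v$, and define $h_\epsilon$ by $h_\epsilon''(s)=(1+\epsilon+s)^{-1}$ and $h_\epsilon(0)=h_\epsilon'(0)=0$. Apply the chain rule to $\sum_i\iint\mu h_\epsilon(g_i/\sqrt\mu)$ and let $\epsilon\to0$, using monotone and dominated convergence. We find that $H+\sum_i\int h(r_i)$ has derivative $-D+\beta\sum_i\la F_i,j_i\ra$. By the continuity equation, $\beta\la r_1,U*r_2\ra$ has derivative $-\beta\sum_i\la F_i,j_i\ra$.
\end{proof}

In the next two lemmas we assume that, on the time interval considered,
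\begin{equation}\label{HK}
0\le f_i(0)\le K\mu^{3/4},\qquad|\rho_i(t)|_\ul\le K .
\end{equation}
The constants depend on $K$ but not on the length of the interval.

\begin{lemma}\label{lm-sup}
Under \eqref{HK} we have $f_i\le C\mu^{3/4}$ and
\begin{equation}\label{sup}
\|r(t)\|_\infty^2\le C\|f(t)-\mu\|_\infty\le C\sup_{(t-1)_+\le s\le t}|f(s)-\mu|_\ul+C\mathbf 1_{\{t\le1\}}\|f(0)-\mu\|_\infty .
\end{equation}
Moreover $|f-\mu|_\ul\le C(|r|_\ul+H^{1/2})$.
\end{lemma}

\begin{proof}
Let $\CS_t$ be the semigroup of \eqref{vfp} without force. Its kernel is the Gaussian transition density of $\mathrm dX=V_1\mathrm dt$, $\mathrm dV=-\beta V\mathrm dt+\sqrt2\,\mathrm dW$. For $0<t\le1$ the covariance of $(X,V_1)$ is comparable to $\mathrm{diag}(t^3,t)$. Therefore
$$
\|\CS_t\phi\|_\infty\le C\|\phi\|_\infty,\qquad\|\CS_t\pa_{v_1}\phi\|_\infty\le Ct^{-1/2}\|\phi\|_\infty,\qquad\|\CS_t\phi\|_\infty\le C_t|\phi|_\ul .
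$$
The force is bounded by \eqref{HK}, and the maximum principle gives $\|f_i(t)\|_\infty\le e^{3\beta t}\|f_i(0)\|_\infty$. For $t\ge t_0$, Duhamel's formula on $[t-t_0,t]$ gives
$$\|f_i(t)\|_\infty\le C_{t_0}+Ct_0^{1/2}\sup_{s\le t}\|f_i(s)\|_\infty .$$
Choosing $t_0$ small, we see that $f_i$ is uniformly bounded. Next,
$$(Q-F_i\pa_{v_1})\mu^{3/4}\le(C-c|v|^2)\mu^{3/4}.$$
So a large multiple of $\mu^{3/4}$ is a supersolution for large $|v|$. It dominates $f_i$ for the remaining $v$ and at $t=0$. Hence $f_i\le C\mu^{3/4}$.

This bound gives $|f_i-\mu|\le C\|f-\mu\|_\infty^{1/2}\mu^{3/8}$, and thus the first inequality in \eqref{sup}. The second is Duhamel's formula for $f_i-\mu$ on $[(t-1)_+,t]$, together with $\|F\|_\infty\le C|f-\mu|_\ul$. The last claim is Pinsker's inequality.
\end{proof}

Let $j_i$, $S_i$ and $R_i$ be the moments of $f_i$ against $v_1$, $v_1^2-1/\beta$ and $v_1(v_1^2-1/\beta)$. Define
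$$z_i=\rho_ie^{\beta\Phi_i}-1,\qquad I=\|\pa_xJ^{-1}z\|^2 .$$
The moment equations are
\begin{equation}\label{mom}
\begin{gathered}
\pa_tr_i+\pa_xj_i=0,\qquad\beta(\pa_tj_i+\beta j_i+\pa_xS_i)=-e^{-\beta\Phi_i}\pa_xz_i,\\
\pa_tS_i+2\beta S_i+\pa_xR_i=2F_ij_i .
\end{gathered}
\end{equation}

\begin{lemma}\label{lm-hypo}
Under \eqref{HK},
\begin{equation}\label{micro}
\|j\|^2+\|S\|^2+\|R\|^2\le CH\le CD .
\end{equation}
The quantity $X=\sum_i\la\pa_xJ^{-2}z_i,e^{\beta\Phi_i}j_i\ra$ satisfies $|X|\le C(IH)^{1/2}$. For each sufficiently small $\epsilon_0>0$ there is $c>0$ such that
\begin{equation}\label{lyap}
\CL:=\CE+\epsilon_0X\qquad\text{satisfies}\qquad\CL'\le-c(D+I).
\end{equation}
\end{lemma}

\begin{proof}
Let $\pi(v)$ be a polynomial with $\int\pi\mu\dd v=0$. By Lemma \ref{lm-sup},
$$
\Big|\int\pi f_i\dd v\Big|^2\le2\int\pi^2(f_i+\rho_i\mu)\dd v\int\big(\sqrt{f_i}-\sqrt{\rho_i\mu}\big)^2\dd v\le C\int f_i\ln\frac{f_i}{\rho_i\mu}\dd v .
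$$
The Gaussian logarithmic Sobolev inequality \cite{Gr} states that $2\beta H\le D$. This proves \eqref{micro} and the bound on $X$.

The functions $\rho$, $j$, $\Phi$, $\pa_x\Phi$ are bounded, and $\pa_t\Phi_i=-U'*j_{i+1}$. So \eqref{mom} and \eqref{micro} give
$$
\|\pa_tz_i\|_{H^{-1}}+\big\|\pa_t(e^{\beta\Phi_i}j_i)+\beta^{-1}\pa_xz_i\big\|_{H^{-1}}\le CD^{1/2}.
$$
Hence $X'\le-I/\beta+C(ID)^{1/2}+CD\le-I/(2\beta)+CD$. Combine this with \eqref{diss}.
\end{proof}

We turn to inequalities that do not involve time. Put
$$B(r)=\|r\|^2+2\beta\la r_1,U*r_2\ra,\qquad\CN(r)=B(r)+\|r\|_4^4 .$$
The form $B$ acts on $r^\pm$ through the symbols $2(1\pm\beta\hat U)$. For $\beta\le1$ we have $1+\beta\hat U\ge c$ and $1-\beta\hat U\ge c\min(k^2,1)$. Therefore
\begin{equation}\label{B}
\|r^+\|^2+\|\pa_xJ^{-1}r\|^2+\|F\|^2+\|F\|_\infty^2+\sum_i\|r_i+\beta\Phi_i\|^2\le CB(r).
\end{equation}

\begin{lemma}\label{lm-static}
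Let $\beta\le1$, $r\in L^2$ and $r_i\ge-1$.
\begin{enumerate}
\item[(a)] On $\R$ we have $E\ge0$ and $|r|_\ul\le C(E^{1/4}+E)$.
\item[(b)] If $r_i\le K$, then $E\approx\CN$ and $\|z\|^2+\|\Phi\|_\infty^4\le C\CN$. This holds on $\R$, and on $\T_P$ uniformly in $P\ge1$.
\item[(c)] On $\R$, if $r_i\le K$ and $\CN\le K$, then
\begin{gather}
\|\Phi\|_\infty+|r|_\ul\le CI^{1/12},\label{liou}\\
\la r,z\ra\ge c\,\CN-CI .\label{star}
\end{gather}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $E=\iint U(x-x')\varphi_\beta(r_1(x),r_2(x'))\dd x\dd x'$, where
$$\varphi_\beta(s,s')=h(s)+h(s')+\beta ss'=\beta\varphi_1(s,s')+(1-\beta)(h(s)+h(s')).$$
Minimizing $\varphi_1$ in $s'$ gives $\psi(s):=h(s)-(e^{-s}-1+s)$, which is at most $h(s)$. So $\varphi_\beta\ge\psi(s)$, and by symmetry $\varphi_\beta\ge\psi(s')$. Now $\psi(0)=\psi'(0)=0$, and $\psi''(s)=(1+s)^{-1}-e^{-s}$ is positive for $s\ne0$ and vanishes to second order at $0$. Thus $\psi(s)\ge c\min(s^4,|s|)$, which proves (a).

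(b) Write $s=n+m$ and $s'=n-m$. Near the origin,
$$\varphi_1=2n^2-nm^2+\tfrac16m^4+o(n^2+m^4),$$
and the leading part is a positive definite form in $(n,m^2)$. Away from the origin $\varphi_1>0$. So $\varphi_1\approx(s+s')^2+s^4+s'^4$ on $[-1,K]^2$. Hence $\varphi_\beta\approx s^2+s'^2+2\beta ss'+s^4+s'^4$, and $E\approx\CN$. The other bounds follow from $\|\Phi\|_\infty\le C\|r\|_4$, from \eqref{B}, and from
\begin{equation}\label{zexp}
z_i=r_i+\beta\Phi_i+O(|r_i\Phi_i|+\Phi_i^2).
\end{equation}

(c) Split $z=z^{\rm lo}+z^{\rm hi}$ at the frequency $|k|=1$. Since $I\le\|z\|^2\le C$,
$$\|z^{\rm hi}\|\le CI^{1/2},\qquad\|z^{\rm lo}\|_\infty\le C(\|z\|I^{1/2})^{1/2}\le CI^{1/4},\qquad|z|_\ul\le CI^{1/4}.$$
Let $M_\pm=\max_i\sup_x(\pm\Phi_i)\geq0$. Convolving the identity
\begin{equation}\label{rz}
r_i=e^{-\beta\Phi_i}-1+z_ie^{-\beta\Phi_i}
\end{equation}
with $U$ gives $M_+\le e^{M_-}-1+CI^{1/4}$ and $M_-\le1-e^{-M_+}+CI^{1/4}$. Hence
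$$M_++1-\exp(1-e^{-M_+})\le CI^{1/4}.$$
The function $s+1-\exp(1-e^{-s})$ vanishes at $0$. Its derivative $1-\exp(1-s-e^{-s})$ is at least $cs^2$ for bounded $s\geq0$. So $M_\pm\le CI^{1/12}$, and \eqref{liou} follows from \eqref{rz}.

Next let $\zeta_i=r_i-r_i^2/2+r_i^3/3+\beta\Phi_i$. Then $|z_i-\zeta_i|\le C(z_i^2+r_i^4)$. Where $|r_i|\le1/2$ this follows from $\ln(1+z_i)=\ln(1+r_i)+\beta\Phi_i$. Elsewhere it holds because the left side is bounded. We have $\la r,\zeta\ra=\iint U(x-x')\Theta_\beta(r_1(x),r_2(x'))\dd x\dd x'$, with
$$\Theta_\beta=s^2+s'^2+2\beta ss'-\tfrac12(s^3+s'^3)+\tfrac13(s^4+s'^4).$$
Using $3|n|m^2\le\frac{18}5n^2+\frac58m^4$, we get
$$
\Theta_1=4n^2-n^3-3nm^2+\tfrac23(n^4+6n^2m^2+m^4)\ge\tfrac1{40}n^2+\tfrac1{24}m^4 .
$$
Also $\Theta_0\ge c(s^2+s'^2)$ and $\Theta_\beta=\beta\Theta_1+(1-\beta)\Theta_0$. Therefore $\la r,\zeta\ra\ge c\,\CN$. Finally $|r|\le C(|\Phi|+|z^{\rm lo}|+|z^{\rm hi}|)$ by \eqref{rz}, so
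$$
|\la r,z-\zeta\ra|\le C\int|r|(|z|^2+|r|^4)\dd x\le CI^{1/12}\CN+CI^{1/2}\CN^{1/2}.
$$
Since $\CN\le K$, Young's inequality gives \eqref{star}.
\end{proof}

\section{Nonlinear stability on the line}\label{sec-stab}

\begin{proof}[Proof of Theorem \ref{thm2}]
\emph{Step 1. Uniform bounds.} By \eqref{diss} and Lemma \ref{lm-static}(a), $|r|_\ul$ is bounded. So the solution is global and \eqref{HK} holds with a larger $K$. By Lemmas \ref{lm-sup}--\ref{lm-static}, with $\epsilon_0$ small,
\begin{equation}\label{equiv}
\CL\approx\CE\approx\CN+H,\qquad|f-\mu|_\ul\le C\CE^{1/4}.
\end{equation}
We may assume that $\CE>0$, since otherwise $f=\mu$ from then on. From \eqref{lyap},
\begin{equation}\label{intI}
\int_0^\infty I\dd t\le C\CE(0),\qquad\int_0^\infty\CE^{-1/2}I\dd t\le-C\int_0^\infty\CL^{-1/2}\CL'\dd t\le C\CE(0)^{1/2}.
\end{equation}

\emph{Step 2. An $\dot H^{-1}$ estimate.} Fix $T\ge1$, and let $\omega(T)$ be the integral in \eqref{decay} at $t=T$. Let $r^\flat$ be the part of $r(0)$ with frequencies $|k|\le T^{-1/2}$. Put
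$$u(t)=\pa_x^{-1}(r(0)-r^\flat)-\int_0^tj\dd s .$$
Then $\pa_xu=r-r^\flat$, $\pa_tu=-j$, and
\begin{equation}\label{u0}
\|u(0)\|^2+T\|r^\flat\|^2\le CT\omega(T).
\end{equation}
Write $\Xi=\CE^{1/2}+\|r^\flat\|$, and define
$$V=\tfrac12\beta^2\|u\|^2-\beta\la u,j\ra,\qquad Y=\la u,\pa_xJ^{-2}S\ra .$$
By \eqref{mom},
\begin{align*}
V'={}&\beta\|j\|^2+\beta Y-\beta\la(1-J^{-2})(r-r^\flat),S\ra\\
&-\la r-r^\flat,z\ra+\sum_i\la u_i(e^{-\beta\Phi_i}-1),\pa_xz_i\ra,\\
Y'={}&-2\beta Y-\la j,\pa_xJ^{-2}S\ra+\sum_i\la J^{-2}(r_i-r_i^\flat),\pa_xR_i-2F_ij_i\ra .
\end{align*}
The terms with $Y$ cancel in $V'+Y'/2$. By \eqref{B} and Lemma \ref{lm-static}(b),
\begin{gather*}
\|(1-J^{-2})(r-r^\flat)\|+\|\pa_xJ^{-2}(r-r^\flat)\|+\|F_iJ^{-2}(r_i-r_i^\flat)\|\le C\Xi,\\
\|u_i(e^{-\beta\Phi_i}-1)\|_{H^1}\le C\CE^{1/4}\|u\|+C\Xi,\qquad|\la r^\flat,z\ra|\le C\|r^\flat\|\CE^{1/2}.
\end{gather*}
Here we used $\|F_iJ^{-2}r_i\|\le\|F\|\|r\|_\infty$ and $\|r_i\Phi_i\|\le C\|r\|_4^2$. We also have $\|\pa_xz\|_{H^{-1}}^2=I$. Finally, \eqref{star}, \eqref{micro} and \eqref{equiv} give $\la r,z\ra\ge c\CE-C(D+I)$. Altogether,
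\begin{align*}
(V+\tfrac12Y)'&\le-c\CE+C(D+I)+C\Xi(D+I)^{1/2}+C\|r^\flat\|\CE^{1/2}+C\CE^{1/4}\|u\|I^{1/2}\\
&\le-\tfrac c2\CE+C(D+I)+C\|r^\flat\|^2+C\CE^{-1/2}I\|u\|^2 .
\end{align*}
For $C_0$ large, $\CV=V+Y/2+C_0\CL$ satisfies $\CV\approx\|u\|^2+\CE$ and
$$\CV'+c\CE\le C\|r^\flat\|^2+C\CE^{-1/2}I\,\CV .$$
Apply Gronwall's lemma with \eqref{intI} and \eqref{u0}. Since $\CE$ is nonincreasing, we obtain
\begin{equation}\label{main}
\|u(T)\|^2+T\CE(T)\le C\big(\CE(0)+T\omega(T)\big).
\end{equation}
This proves \eqref{decay}, the case $t\le1$ being trivial. The convergence of $f$ and $r$ follows from \eqref{equiv} and \eqref{sup}.

\emph{Step 3. Integrable data.} If $r(0)\in L^1$, then $\omega(T)\le CT^{-1/2}\|r(0)\|_1^2$. Split at $|k|=1$ as before. At time $T$ we have $\|r^{\rm hi}\|^2\le C\CE$. By \eqref{B}, \eqref{u0} and \eqref{main},
$$
\|r^{\rm lo}-r^\flat\|^2\le\|u\|\,\|\pa_x^2u^{\rm lo}\|\le C\|u\|\Xi\le CT^{-1/2}\big(\CE(0)+T\omega(T)\big).
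$$
This gives \eqref{decay1} for $t\ge1$. For $t\le1$, use $\|g(t)\|\le C\|g(0)\|$.

Now suppose that $m_0=|\int r^+(0)\dd x|>0$. By \eqref{micro} and \eqref{diss},
$$\int_s^{2s}\|j\|\dd t\le C(s\CE(s))^{1/2}\le Cs^{1/4},\qquad\text{so}\qquad\int_0^t\|j\|\dd s\le C(1+t)^{1/4}.$$
From now on, $0\le\chi\le1$ is a smooth even cut-off equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $L=A(1+t)^{1/2}$. For $A$ large, the continuity equation gives
$$
\Big|\int\chi(x/L)r^+(t)\dd x\Big|\ge\tfrac34m_0-CL^{-1/2}(1+t)^{1/4}\ge\tfrac12m_0 .
$$
Hence $\CE(t)\ge c\|r^+(t)\|^2\ge cm_0^2/L$.
\end{proof}

\section{The periodic problem}

\begin{proof}[Proof of Theorem \ref{thm3}]
\emph{Step 1. Proof of (i).} Let $\lambda=\lambda_{\T_P}$, and let $G$ be the corresponding mode from Lemma \ref{lm-mode}, with $\|G\|=1$. Take $g(0)=\vep G$. The difference $y=g-\vep e^{\lambda t}G$ solves the equation of Lemma \ref{lm-lin} with $y(0)=0$ and $b_i=F_i[g]g_i$. Note that $\|b\|\le C\|g\|^2$. As long as $\|g\|\le2\vep e^{\lambda t}$, that lemma with $\Lambda=3\lambda/2$ gives $\|y(t)\|\le C(\vep e^{\lambda t})^2$. For $\delta_0$ small, these bounds therefore persist up to $T^\vep$. Then $\|g(T^\vep)-\delta_0G\|\le C\delta_0^2$, and (i) follows because the densities of $G$ are nonzero.

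\emph{Step 2. Proof of (ii).} Apply Lemma \ref{lm-lin} to $y=g$ with $\Lambda<0$. Let $Z(t)$ be the supremum over $[0,t]$ of the left side of its estimate. Then $Z\le C\|g(0)\|^2+CZ^2$. By continuity, $Z\le C\|g(0)\|^2$ for small data.

\emph{Step 3. A gradient inequality.} On mean-zero pairs with $\|r\|_\infty<1$ the functional $E$ is analytic. Its $L^2$ gradient $E'(r)$ is $\ln(1+z)$ minus its mean. Choose $k_0$ such that $\beta|\hat U(k)|\le1/4$ for $|k|>k_0$, and let $\Pi$ be the projection on $0<|k|\le k_0$.

On the kernel of $\Pi$ in the mean-zero subspace of $L^\infty$, the operator $E''(0)$ is injective and is a compact perturbation of the identity. By the implicit function theorem there is an analytic map $\Psi$, from a neighborhood of $0$ in the range of $\Pi$ to this kernel, with $\Psi(0)=0$ and
$$(1-\Pi)E'(\xi+\Psi(\xi))=0 .$$
Put $\tilde E(\xi)=E(\xi+\Psi(\xi))$. Near $0$ the Hessian of $E$ is bounded on $L^2$, and it is at least $1/2$ on the kernel of $\Pi$. So for $\|r\|_\infty$ small, with $\xi=\Pi r$ and $\tilde r=\xi+\Psi(\xi)$,
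$$
\|r-\tilde r\|+|\nabla\tilde E(\xi)|\le C\|E'(r)\|,\qquad0\le E(r)-\tilde E(\xi)\le C\|r-\tilde r\|^2 .
$$
The \L ojasiewicz inequality \cite{Lo} states that a real-analytic function $\tilde E$ of finitely many variables with $\tilde E(0)=0$ satisfies $|\tilde E|^{1-\vartheta}\le C|\nabla\tilde E|$ near $0$, for some $\vartheta\in(0,1/2]$. Hence there is $\eta>0$ such that
$$|E(r)|^{2-2\vartheta}\le C\|E'(r)\|^2\le CI\qquad\text{whenever }\|r\|_\infty\le\eta .$$
Consider a solution with $0\le f_i(0)\le2\mu$. As long as $\|r\|_\infty\le\eta$, the quantities $H$ and $I$ are bounded, and Lemma \ref{lm-hypo} gives
\begin{equation}\label{loj}
|\CL|^{2-2\vartheta}\le C(D+I)\le-C\CL' .
\end{equation}

\emph{Step 4. Proof of (iii).} Suppose first that $E\ge0$ for $\|r\|_\infty\le\eta$, after decreasing $\eta$. By \eqref{sup}, there is $\eta_1>0$ such that, for small data, $\|r\|_\infty\le\eta$ as long as $|f-\mu|_\ul\le\eta_1$. During that time $0\le H\le\CE\le C\|g(0)\|^2$, so $|\CL|\le C\|g(0)\|$. By \eqref{loj},
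$$
\|r(t)-r(0)\|_{H^{-1}}\le C\int_0^tD^{1/2}\dd s\le-C\int_0^t|\CL|^{\vartheta-1}\CL'\dd s\le C\|g(0)\|^\vartheta .
$$
Also $c\|r\|^2\le\sum_i\int h(r_i)\le\CE(0)+C\|r\|_{H^{-1}}^2$. Thus $|f-\mu|_\ul\le C\|g(0)\|^\vartheta$. By continuity this holds for all time, and \eqref{sup} gives $L^\infty$-stability.

Suppose instead that $E$ takes negative values arbitrarily near $0$. Then so does $\tilde E$. Take $f_i(0)=(1+\tilde r_i)\mu$, where $\tilde r=\xi+\Psi(\xi)$ and $\tilde E(\xi)<0$. The function $\ln(1+\tilde r_i)+\beta U*\tilde r_{i+1}$ is a trigonometric polynomial of fixed degree, so $\tilde r\to0$ in $C^\infty$ as $\xi\to0$. We have $\CL(0)=\tilde E(\xi)<0$. If $\|r(t)\|_\infty\le\eta$ for all $t$, then \eqref{loj} forces $\CL\to-\infty$. This is impossible, because $\CL\ge E-CI$ is bounded below.
\end{proof}

\section{Nonlinear instability on the line}

We transfer periodic instabilities to the line by the following comparison.

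\begin{lemma}\label{lm-loc}
Let $g$ be a solution on $\R$ and $\bar g$ a periodic solution. Assume that both data satisfy $0\le f_i(0)\le2\mu$ and that they coincide for $|x-x_0|\le\ell$. Put
$$\alpha(t)=\|F[g](t)\|_\infty+\sup_x\|\bar g(t)\|_{L^2((x,x+1)\times\R^3)} .$$
There is $\kappa_0>0$ such that, for $0<\kappa\le\kappa_0$,
$$
\|g(t)-\bar g(t)\|^2_{L^2(|x-x_0|\le\ell/2)}\le C\kappa^{-3}\exp\Big(-\kappa\ell+C\int_0^t\gamma\dd s\Big),
$$
with $\gamma=1+\alpha^2$. If $\beta=1$, the same holds with $\gamma=\kappa^2+\kappa^{-2}\alpha^2$. The constants depend only on $\beta$ and $U$.
\end{lemma}

\begin{proof}
Take $x_0=0$. Let $W=1/\cosh(\kappa x)$ and $\varpi=W'/W$, so that $|\varpi|\le\kappa$. Put $y=W(g-\bar g)$. Then
$$
\pa_ty_i+v_1\pa_xy_i+a^*\!\cdot a\,y_i=\varpi v_1y_i+a_1^*\big(WF_i[g-\bar g](\sqrt\mu+\bar g_i)+F_i[g]y_i\big).
$$
Let $\varrho=\int y\sqrt\mu\dd v$ and $\iota=\int v_1y\sqrt\mu\dd v$. Note that $\|\iota\|\le C\|ay\|$.

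For $\xi$ in the support of $U$ we have $W(x)/W(x-\xi)=1+\varpi(x)\xi+O(\kappa^2)$. Put $\tilde U(\xi)=-\xi U'(\xi)$, so that $\int\tilde U=1$. Then
$$
WF_i[g-\bar g]=-U'*\varrho_{i+1}+\varpi\,\tilde U*\varrho_{i+1}+O_{L^2}(\kappa^2\|\varrho\|).
$$
The left side is also bounded at $x$ by $C\int_{|\xi|\le C}|\varrho(x-\xi)|\dd\xi$. So its product with $\bar g_i$ has norm at most $C\alpha\|y\|$. We also have
$$\la\varpi v_1y,y\ra=2\la\varpi\varrho,\iota\ra+\la\varpi v_1y^\perp,y^\perp\ra .$$
Taking $\kappa_0$ small and using \eqref{gap} and \eqref{en}, we get
\begin{equation}\label{wen}
\begin{aligned}
\tfrac12\tfrac{\mathrm d}{\mathrm dt}\|y\|^2+\tfrac12\|ay\|^2\le{}&\sum_i\big\la\iota_i,\,-\beta U'*\varrho_{i+1}+\varpi(2\varrho_i+\beta\tilde U*\varrho_{i+1})\big\ra\\
&+C(\kappa^2+\alpha)\|y\|\|ay\| .
\end{aligned}
\end{equation}
In particular $\frac{\mathrm d}{\mathrm dt}\|y\|^2\le C(1+\alpha^2)\|y\|^2$.

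Now let $\beta=1$, and define
$$Z=\|y\|^2+2(1-\kappa^2)\la\varrho_1,U*\varrho_2\ra=\|y^\perp\|^2+(1-\kappa^2)B(\varrho)+\kappa^2\|\varrho\|^2 .$$
Then $\kappa^2\|y\|^2\le Z\le2\|y\|^2$ and $B(\varrho)\le2Z$. Since $\pa_t\varrho+\pa_x\iota=\varpi\iota$,
$$\tfrac{\mathrm d}{\mathrm dt}\la\varrho_1,U*\varrho_2\ra=\sum_i\la\iota_i,U'*\varrho_{i+1}+\varpi\,U*\varrho_{i+1}\ra .$$
Adding $1-\kappa^2$ times this to \eqref{wen} gives
$$
\tfrac12Z'+\tfrac12\|ay\|^2\le\sum_i\big\la\varpi\iota_i,\,2(\varrho_i+U*\varrho_{i+1})+(\tilde U-U)*\varrho_{i+1}\big\ra+C(\kappa^2+\alpha)\|y\|\|ay\| .
$$
The Fourier transform of $\tilde U-U$ is $O(\min(|k|,1))$. So by \eqref{B} the sum is at most $C\kappa\|ay\|B(\varrho)^{1/2}$. Hence $Z'\le C(\kappa^2+\kappa^{-2}\alpha^2)Z$.

In both cases we conclude by Gronwall's lemma, using $\|y(0)\|^2\le C\kappa^{-1}e^{-2\kappa\ell}$ and $W\ge e^{-\kappa\ell/2}$ for $|x|\le\ell/2$.
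\end{proof}

For $\beta=1$ we need a periodic instability, at density slightly above $1$, with the correct dependence on the excess density. Let $m_2=\frac12\int x^2U\dd x$, and put
$$k_\delta=(\delta/2m_2)^{1/2},\qquad P_\delta=2\pi/k_\delta\approx\delta^{-1/2}.$$

\begin{lemma}\label{lm-per}
Let $\beta=1$ and let $\delta>0$ be small. Let $\bar f=\mu+\sqrt\mu\,\bar g$ be the $P_\delta$-periodic solution with data
$$\bar f_1(0)=(1+\delta)(1+\delta\sin k_\delta x)\mu,\qquad\bar f_2(0)=(1+\delta)(1-\delta\sin k_\delta x)\mu .$$
There is $t_\delta\le C\delta^{-2}|\ln\delta|$ such that $\bar f$ exists on $[0,t_\delta]$, and
$$
\sup_{t\le t_\delta}\sup_x\|\bar g(t)\|^2_{L^2((x,x+1)\times\R^3)}\le C\delta^{1/8},\qquad\frac1{P_\delta}\int_0^{P_\delta}|\bar r(t_\delta)|^2\dd x\ge c\delta .
$$
\end{lemma}

\begin{proof}
Put $\sigma=1+\delta$ and $P=P_\delta$. Then $f=\bar f/\sigma$ solves \eqref{vfp} on $\T_P$ with potential $\sigma U$, and its $r$ has mean zero. In this proof $\Phi$, $z$, $I$, $\CE$ and $\CL$ are formed with $\sigma U$, while $E$, $B$ and $\CN$ are formed with $U$. Thus $\CE=H+E+\delta\la r_1,U*r_2\ra$.

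Since $\hat U(k)=1-m_2k^2+O(k^4)$ and $\hat U\le1-c$ away from $k=0$,
\begin{equation}\label{symb}
1-\sigma\hat U(k_\delta)\le-\delta/3,\qquad1-\sigma\hat U(lk_\delta)\ge\delta/3\quad(l\ge2).
\end{equation}
In particular,
$$\CL(0)=\CE(0)=\tfrac12\delta^2P(1-\sigma\hat U(k_\delta))+O(\delta^4P)\le-c\delta^3P .$$

\emph{Step 1. Size of the solution.} Let $\eta\in(0,1)$ be chosen below. Let $t_\delta$ be the first time, possibly infinite, at which $\|r\|^2=\eta\delta P$. Up to that time $\|r\|^2\le C\eta\delta^{1/2}$. So the solution exists and \eqref{HK} holds with $K$ independent of $\delta$ and $\eta$. Since $\CE\le0$, Lemma \ref{lm-static}(b) gives $H+\CN\le C\delta\|r\|^2$. From \eqref{B} and \eqref{zexp},
$$\|r^+\|^2+\|\pa_x\Phi\|^2+\|z\|^2\le C\delta\|r\|^2 .$$
It follows that
\begin{equation}\label{size}
\|r^-\|\ge\tfrac12\|r\|,\qquad\|\Phi\|_\infty^2\le C\|\Phi\|\|\pa_x\Phi\|\le C\eta\delta,\qquad-\CL\le C\delta\|r\|^2 .
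\end{equation}

\emph{Step 2. Growth.} With $\nu^\pm=\sigma U*r^\pm$ we have
$$z^-=e^{\nu^+}\big(r^-\cosh\nu^--(1+r^+)\sinh\nu^-\big).$$
By Step 1,
$$\|z^--(r^--\nu^-)\|\le C(\eta\delta)^{1/2}\|r^--\nu^-\|+C\eta^{1/2}\delta\|r\| .$$
The function $r^--\nu^-$ has mean zero, and its norm is at least $\delta\|r\|/6$ by \eqref{symb} and \eqref{size}. Fix $\eta$ so small that the mean-zero part of $z^-$ has norm at least $\delta\|r\|/12$. Then $I\ge ck_\delta^2\delta^2\|r\|^2\ge c\delta^3\|r\|^2$. By \eqref{lyap} and \eqref{size}, $(-\CL)'\ge c\delta^2(-\CL)$. Therefore
$$c\delta^3Pe^{c\delta^2t}\le-\CL(t)\le C\delta^2P\qquad(t\le t_\delta),$$
which bounds $t_\delta$.

\emph{Step 3. Conclusion.} The lower bound holds because $\bar r_i=\sigma r_i+\delta$ and $r_i$ has mean zero. By Lemma \ref{lm-sup},
$$|\bar f-\mu|_\ul\le C(\delta+\|r\|+H^{1/2})\le C\delta^{1/4},\qquad\bar g_i^2\le C|\bar f_i-\mu|^{1/2}\mu^{1/8}.$$
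The Cauchy-Schwarz inequality gives the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
\emph{Step 1. Stability.} Let $\beta\le1$. By Step 1 of Section \ref{sec-stab}, $\CN(r(t))\le C\|g(0)\|^2$. This controls $\|r\|_4$, and also $\|r\|_2$ if $\beta<1$. By \eqref{equiv}, \eqref{sup} and $H^3(\R^4)\subset L^\infty$, the norm $\|r\|_\infty$ stays small too. Interpolation gives stability in all the cases claimed. The remaining cases are unstable by (i) and (ii).

\emph{Step 2. Proof of (i).} Choose $k>0$ with $\lambda(k)=\lambda_\R>0$, and put $P=2\pi/k$. Then $\beta>\beta_P$ and $\lambda_{\T_P}=\lambda_\R$. Let $\bar g$ be the solution with datum $\vep G$ from Theorem \ref{thm3}(i). Take
$$g(0)=\vep\chi(x/\ell)G,\qquad\ell=|\ln\vep|^2 .$$
This datum has the stated properties. If $|r|_\ul$ exceeds $1$ before $T^\vep$, we are done. Otherwise the solution exists on $[0,T^\vep]$ and $\alpha\le C$ there. Lemma \ref{lm-loc} with $\kappa=\kappa_0$ gives
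$$\|g(T^\vep)-\bar g(T^\vep)\|^2_{L^2(|x|\le\ell/2)}\le C\exp(-\kappa_0|\ln\vep|^2+C|\ln\vep|)\longrightarrow0 .$$
Hence $\|r(T^\vep)\|_{L^1(0,P)}\ge c/2$, with $c$ from Theorem \ref{thm3}(i). This proves (i).

\emph{Step 3. The datum for (ii).} For $l\ge l_0$ put $\delta_l=\exp(-2^l)$ and $\ell_l=\delta_l^{-2}|\ln\delta_l|^{-1}$. Choose $x_l$ so that the intervals $[x_l-2\ell_l,x_l+2\ell_l]$ are disjoint and lie in $(0,\infty)$. Let $f_i(0)=(1+r_i(0))\mu$, where $r_2(0,x)=r_1(0,-x)$ and
$$
r_1(0,x)=\sum_{l\ge l_0}\Big[\chi\Big(\frac{x-x_l}{\ell_l}\Big)+\chi\Big(\frac{x+x_l}{\ell_l}\Big)\Big]\big(\delta_l+\delta_l(1+\delta_l)\sin k_{\delta_l}x\big).
$$
Then \eqref{S} holds, $0\le f_i(0)\le2\mu$, and
$$\|wg(0)\|_{H^N}^2\le C\sum_{l\ge l_0}\delta_l^2\ell_l=C\sum_{l\ge l_0}2^{-l}\le\vep^2$$
for $l_0$ large. The solution is global by Theorem \ref{thm2}. By \eqref{liou}, \eqref{intI} and H\"older's inequality,
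\begin{equation}\label{Fint}
\int_0^t\|F\|_\infty^2\dd s\le C\int_0^tI^{1/6}\dd s\le Ct^{5/6}.
\end{equation}

\emph{Step 4. Proof of (ii).} Fix a large $l$, and write $\delta=\delta_l$ and $\ell=\ell_l$. For $|x-x_l|\le\ell$ our datum equals that of Lemma \ref{lm-per}. Apply Lemma \ref{lm-loc} with $\kappa=\delta^{1/32}$. By \eqref{Fint} and Lemma \ref{lm-per},
$$
\int_0^{t_\delta}\gamma\dd s\le C\delta^{1/16}t_\delta+C\delta^{-1/16}t_\delta^{5/6}\le C\delta^{-2+1/16}|\ln\delta| .
$$
This is much smaller than $\kappa\ell=\delta^{-2+1/32}|\ln\delta|^{-1}$. Hence $g(t_\delta)-\bar g(t_\delta)\to0$ in $L^2(|x-x_l|\le\ell/2)$ as $l\to\infty$. Since $\ell\gg P_\delta$ and $\ell\delta\to\infty$, it follows that
$$\int_{|x-x_l|\le\ell/2}|r(t_\delta)|^2\dd x\ge c\,\ell\delta .$$
For $2\le p<4$, H\"older's inequality gives
$$\|r(t_\delta)\|_p^p\ge c\,\ell\,\delta^{p/2}=c\,\delta^{p/2-2}|\ln\delta|^{-1}\longrightarrow\infty\qquad(l\to\infty).$$
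Finally, $\|r\|_2+\|r\|_\infty$ is bounded on bounded time intervals, so $t_{\delta_l}\to\infty$. This proves (ii) and completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} P.-A. Absil and K. Kurdyka, On the stable equilibrium points of gradient systems, \emph{Systems Control Lett.} 55 (2006).

\bibitem{BM} J. Barr\'e and D. M\'etivier, Vlasov-Fokker-Planck equation: stochastic stability of resonances and unstable manifold expansion, arXiv:1703.01668.

\bibitem{CCELM} E. A. Carlen, M. C. Carvalho, R. Esposito, J. L. Lebowitz and R. Marra, Free energy minimizers for a two-species model with segregation and liquid-vapour transition, \emph{Nonlinearity} 16 (2003).

\bibitem{CGPS} J. A. Carrillo, R. S. Gvalani, G. A. Pavliotis and A. Schlichting, Long-time behaviour and phase transitions for the McKean-Vlasov equation on the torus, \emph{Arch. Ration. Mech. Anal.} 235 (2020).

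\bibitem{CJS} B. Choi, S. Jeong and G. Seo, Wasserstein-\L ojasiewicz inequalities and asymptotics of McKean-Vlasov equation, arXiv:2511.23361.

\bibitem{DMS} J. Dolbeault, C. Mouhot and C. Schmeiser, Hypocoercivity for linear kinetic equations conserving mass, \emph{Trans. Amer. Math. Soc.} 367 (2015).

\bibitem{EGM1} R. Esposito, Y. Guo and R. Marra, Phase transition in a Vlasov-Boltzmann binary mixture, \emph{Comm. Math. Phys.} 296 (2010).

\bibitem{EGM2} R. Esposito, Y. Guo and R. Marra, Stability of the front under a Vlasov-Fokker-Planck dynamics, \emph{Arch. Ration. Mech. Anal.} 195 (2010).

\bibitem{GPSV} R. Gastaldello, G. A. Pavliotis, G. Stoltz and U. Vaes, On the diffusive-mean field limit of a kinetic weakly interacting particle system, arXiv:2607.15896.

\bibitem{GH} P. Gervais and M. Herda, Well-posedness and long-time behavior for self-consistent Vlasov-Fokker-Planck equations with general potentials, arXiv:2408.16468.

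\bibitem{Gr} L. Gross, Logarithmic Sobolev inequalities, \emph{Amer. J. Math.} 97 (1975).

\bibitem{GS} Y. Guo and W. A. Strauss, Instability of periodic BGK equilibria, \emph{Comm. Pure Appl. Math.} 48 (1995).

\bibitem{Lo} S. \L ojasiewicz, \emph{Ensembles semi-analytiques}, IH\'ES notes, 1965.

\bibitem{MM} G. Manzi and R. Marra, Phase segregation and interface dynamics in kinetic systems, \emph{Nonlinearity} 19 (2006).

\bibitem{MR} P. Monmarch\'e and J. Reygner, Local convergence rates for Wasserstein gradient flows and McKean-Vlasov equations with multiple stationary solutions, arXiv:2404.15725.

\bibitem{OSW} F. Otto, S. Scholtes and M. G. Westdickenberg, Optimal $L^1$-type relaxation rates for the Cahn-Hilliard equation on the line, arXiv:1806.02519.

\bibitem{OW} F. Otto and M. G. Westdickenberg, Relaxation to equilibrium in the one-dimensional Cahn-Hilliard equation, \emph{SIAM J. Math. Anal.} 46 (2014).

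\bibitem{Si} L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, \emph{Ann. of Math.} 118 (1983).

\bibitem{Z} Z. Zhang, Instability in a Vlasov-Fokker-Planck binary mixture, arXiv:1805.09896.

\end{thebibliography}

\end{document}
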